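# Sharp lifespan estimates for Nakao's problem in two and three dimensions, and the critical curve in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Chen determined the small-data lifespan for Nakao's problem in one space dimension. We determine it in dimensions two and three for all exponents $p,q>1$, including the critical ones. In particular we find the critical curve in dimension two, which was not known. The proof reduces the system, from above and from below, to a recursion for one sequence.

## 1. Introduction and results

Nakao's problem is the system
$$
u_{tt}-\Delta u+u_t=|v|^p,\qquad v_{tt}-\Delta v=|u|^q,\qquad (u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1)
$$
on $\mathbb R^n$, with $p,q>1$. Let $T_\varepsilon$ be the lifespan, and put
$$
N=pq,\qquad L=\log(1/\varepsilon),\qquad M_u=\int(u_0+u_1)\,dx,\qquad M_v=\int v_1\,dx .
$$

### Previous results

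**$n=1$.** For $M_u,M_v>0$, Chen [C1] proved $T_\varepsilon\approx\varepsilon^{-1/\gamma}$ with
$$\gamma=\max\Big\{\frac{q+2}{N-1},\ \frac{3-q}{2q}+\frac{q+2}{q(N-1)}\Big\}.$$
If $M_v=0$, $\int v_0\ge0$ and $(v_0,v_1)\not\equiv0$, the first entry becomes $\frac{2p+1}{p(N-1)}$.

**$n=2$.** Wakasugi [W], Chen–Reissig [CR] and Kita–Kusaba [KK] together give blow-up for
$$q<\max\Big\{\frac3{p-1},\ \frac{5p+2}{p^2},\ 1+\frac2p\Big\}.$$
Chen [C2] proved global existence for $q>2$, $p>\max\{3,2+4/q\}$, and left the region in between open.

**$n=3$.** Georgiev and Kita [GK1, GK2] proved that the critical curve is $\frac{p+1}{N-1}=\frac12\min\{p,3\}$, with blow-up on the curve for a class of nonnegative data. Their main theorems contain no lifespan estimates.

Upper lifespan bounds in parts of the blow-up regions are given in [CR, KK]. To my knowledge, no matching bounds were known for $n\ge2$.

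### New results

Let $n\in\{2,3\}$ and fix data in $C_c^\infty(\mathbb R^n)$. A solution means a continuous solution of the Duhamel equations, supported in the forward light cone of the data. By contraction in the supremum norm, it exists locally, is unique, and continues as long as it stays bounded.

In both theorems $\varepsilon$ is small and the constants are independent of $\varepsilon$. **The lower bounds for $T_\varepsilon$ hold for all data. The upper bounds hold under the assumption**
$$
M_u>0,\qquad M_v\ge0,\qquad (v_0,v_1)\not\equiv0. \tag{H}
$$
These are the sign conditions of [C1], without the condition on $\int v_0$.

Let $\nu=1$ if $M_v\ne0$, and $\nu=q$ if $M_v=0$. Let $p_2=4$ and $p_3=3$. On the critical curves we use the following exponent $\beta$.

| case | range | $\beta$ |
|---|---|---|
| A | $n=2$, $p<2$ | $\nu(N-1)$ |
| B | $n=2$, $p=2$ | $7/5$ if $M_v\neq0$; $14/3$ if $M_v=0$ |
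| C | $p<p_n$, and $p>2$ if $n=2$ | $p(N-1)$ |
| D | $p=p_n$ | $(N-1)/2$ |
| E | $p>p_n$ | $N-1$ |

The subcritical lifespan in the plane is given by a finite recursion. Put $\kappa=\frac{q+2}{N-1}$, and define a map on triples by
$$
\Lambda(a,k,d)=\big(Na,\ \min\{z,z/2\},\ Nd+\mathbf 1_{z=0}\big),\qquad z=Nk-q-2 .
$$
The starting triples are
$$
s_1=\big(\nu,\,1,\,\tfrac12\mathbf 1_{p=2}\big),\qquad s_2=\big(1,\,\tfrac12+\tfrac1p,\,0\big),\qquad s_3=\big(\tfrac1p,\,\tfrac3p,\,0\big).
$$
Call $s_i$ *active* if its middle entry satisfies $(N-2)k<q+2$. Each application of $\Lambda$ lowers $k$ by at least $\frac12(q+2-(N-2)k)$. So an active $s_i$ has a first iterate $\hat s_i=(a,k,d)$ with $k\le0$. Using this iterate, set
$$
T_i=(\varepsilon^aL^d)^{-1/(\kappa-k)} .
$$

**Theorem 1 ($n=2$).** Let
$$q_c(p)=\max\Big\{\frac4{p-1},\ \frac{6p+4}{p^2},\ 1+\frac3p\Big\}.$$

1. If $q>q_c(p)$, then $T_\varepsilon=\infty$.
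2. If $q=q_c(p)$, then $\log T_\varepsilon\approx\varepsilon^{-\beta\theta}$, where $\theta=\dfrac{\log N}{\log(N/2)}$.
3. If $q<q_c(p)$, then some $s_i$ is active, and $T_\varepsilon\approx\min\{T_i: s_i\text{ active}\}$.

For example, the critical power on the diagonal $p=q$ is $1+\sqrt3$. For $p=q=2$ the lifespan is $\varepsilon^{-3}L^{-9/4}$ if $M_v>0$, and $\varepsilon^{-3}L^{-3/4}$ if $M_v=0$.

**Theorem 2 ($n=3$).** Let $\Gamma=\max\{\gamma_1,\gamma_2\}$, where
$$
(\gamma_1,\gamma_2)=\begin{cases}\Big(\frac{2p+1}{p(N-1)}-1,\ \ \frac{2p+1}{N-1}-\frac{3(q+1)}{2q}\Big),&N\le3,\\[6pt] \Big(\frac{p+1}{p(N-1)}-\frac12,\ \ \frac{p+1}{N-1}-\frac32\Big),&N\ge3.\end{cases}
$$

1. If $\Gamma>0$ and $N\ne3$, then $T_\varepsilon\approx\varepsilon^{-1/\Gamma}$.
2. If $N=3$, then $T_\varepsilon\approx(\varepsilon L^d)^{-1/\Gamma}$, with $d=\frac12$ for $p\le1+\sqrt2$ and $d=\frac1{2q}$ otherwise.
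3. If $\Gamma=0$, then $\log T_\varepsilon\approx\varepsilon^{-\beta}$.

In the remaining case $\Gamma<0$, small solutions are global by [GK2].

The recursion and the exponent $\theta$ come from a delay. Mass given to $u$ at time $\sqrt t$ is spread over a ball of radius $\sqrt t$, so diffusion does not dilute it before time $t$. In the plane this old mass can dominate $\int|u(t)|^q\,dx$.

**Borrowed ideas.** Lemma 4(b) extends the travelling-wave comparison of [C1] to higher dimensions. The parabolic weight, and the feeding of the region $|x|\lesssim\sqrt t$ from the light cone, appear for $n=3$ in [GK1, GK2]. Proposition 7 uses the test function method [Z, W]. Section 6.2 uses slicing in the spirit of [AKT].

## 2. Linear estimates

Translate time so that the data are posed at a time $t_0\ge1$ and the solution is supported in $\Omega=\{t\ge t_0,\ |x|\le t-1\}$. Extend all functions by zero, and put
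$$
T=T_\varepsilon+t_0,\quad r=|x|,\quad \sigma=t-r,\quad R=r+\sqrt t,\quad I_j=[2^j,2^{j+1}),\quad \langle j\rangle=j+1 .
$$
Indices are nonnegative integers. "Large" means larger than a constant independent of $\varepsilon$. With $u^0,v^0$ the free solutions, the equations are
$$
u=\varepsilon u^0+K*|v|^p,\qquad v=\varepsilon v^0+E*|u|^q .
$$

The fundamental solutions are classical (see [CH], and [GK2] for $n=3$). For $t>0$ we have $E=\frac1{2\pi}(t^2-r^2)_+^{-1/2}$ if $n=2$, and $E=\frac{\delta(t-r)}{4\pi r}$ if $n=3$. Also $K=e^{-t/2}E+K_1$, where $K_1$ is supported in $r\le t$ and, with $\xi=\sqrt{t^2-r^2}$,
$$
K_1=e^{-t/2}\,\frac{\cosh(\xi/2)-1}{2\pi\xi}\quad(n=2),\qquad K_1=e^{-t/2}\,\frac{\mathrm I_1(\xi/2)}{8\pi\xi}\quad(n=3).
$$
Here $\mathrm I_1$ is the modified Bessel function. Thus $E,K\ge0$ and $K_1\lesssim e^{-(t-\xi)/2}(1+\xi)^{-n/2}$. Since $t-\xi\ge r^2/(2t)$,
$$
K_1\lesssim t^{-n/2}e^{-r^2/(8t)}\lesssim R^{-n}. \tag{1}
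$$
Moreover $K_1=(1+o(1))(4\pi t)^{-n/2}e^{-r^2/(4t)}$ as $t\to\infty$, uniformly for $r\le2\sqrt t$. Integrating the equations against $1$ and $|x|^2$ gives
$$
\int E(t)\,dx=t,\qquad\int K(t)\,dx=1-e^{-t},\qquad\int|x|^2K(t)\,dx\le2nt. \tag{2}
$$

**Lemma 3.** The following hold in $\Omega$.

(a) $|u^0|\lesssim R^{-n}$. If $M_u>0$, then $u^0\gtrsim t^{-n/2}$ for $r\le\sqrt t$ and large $t$.

(b) If $n=2$, then $v^0=M_vE+O(t^{-1/2}\sigma^{-3/2})$. If $n=3$, then $|v^0|\lesssim t^{-1}$, and $v^0=0$ for large $\sigma$.

(c) Under (H), there is a nonempty bounded open set $\mathcal O\subset\mathbb R\times S^{n-1}$ such that $v^0(r+\sigma,r\omega)\gtrsim r^{-(n-1)/2}$ for $(\sigma,\omega)\in\mathcal O$ and large $r$.

*Proof.* Multiply the free solutions by a cutoff in $t$ that vanishes near $t_0$ and equals $1$ for $t\ge t_0+1$. This shows that $u^0=K*g$ and $v^0=E*\tilde g$ for $t\ge t_0+1$, where $g,\tilde g\in C_c^\infty$, $\iint g=M_u$ and $\iint\tilde g=M_v$.

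Part (a) now follows from (1) and the asymptotics of $K_1$. For bounded $\sigma$, part (b) is the standard decay $|v^0|\lesssim t^{-(n-1)/2}$. For large $\sigma$ it follows from $|\nabla_{t,x}E|\lesssim t^{-1/2}\sigma^{-3/2}$ if $n=2$, and from Huygens' principle if $n=3$.

For (c) we use Friedlander's radiation field [H, §6.2]. As $r\to\infty$, the function $r^{(n-1)/2}v^0(t_0+r+s,r\omega)$ converges locally uniformly to a continuous function $\mathcal F(s,\omega)$. Up to a positive constant, $\mathcal F(\cdot,\omega)$ equals $h_\omega$ for $n=3$ and $s_+^{-1/2}*h_\omega$ for $n=2$, where
$$
h_\omega(s)=\int_{y\cdot\omega=-s}v_1+\partial_s\int_{y\cdot\omega=-s}v_0 .
$$
The functions $h_\omega(s)\pm h_{-\omega}(-s)$ determine the Radon transforms of $v_1$ and $v_0$. The Radon and Abel transforms are injective, so $\mathcal F\not\equiv0$.

Since $\int h_\omega=M_v$, for large $S$ the integral $\int_{-\infty}^S\mathcal F\,ds$ equals $cM_v$ if $n=3$, and $cM_v\sqrt S+O(S^{-1/2})$ if $n=2$, with $c>0$. As $M_v\ge0$, the inequality $\mathcal F\le0$ would force $\mathcal F\equiv0$. Hence $\mathcal F$ is positive somewhere. ∎

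**Lemma 4.** Let $\lambda=2^i$ and $\sqrt\lambda\le\rho\le\lambda$. Let $\chi$ be the indicator function of $\{t\in I_i,\ r\le2\rho\}$. The following hold in $\Omega\cap\{t\ge\lambda\}$.

(a)
$$
\rho^{-n}E*\chi\lesssim\begin{cases}\lambda\,t^{-1/2}(\sigma+\lambda)^{-1/2}(t/R)^{1/N},&n=2,\\ R^{-1}\mathbf 1_{\sigma\le4\lambda},&n=3.\end{cases}
$$

(b) If $G$ is a finite nonnegative combination of the functions $\mathbf 1_{I_h}$, then
$$K*(\chi\,G(\sigma))\lesssim\|G\|_1\,\rho^n(\rho+R)^{-n}.$$

*Proof.* Write $(s,y)$ for a point in the support of $\chi$.

(a) For $n=3$, the left side is $\lesssim\rho^{-3}\int_{|y|\le2\rho}|x-y|^{-1}dy\lesssim(r+\rho)^{-1}$. It vanishes unless $\sigma\le4\lambda$, and then $R\lesssim r+\sqrt\lambda\le r+\rho$.

For $n=2$, consider $\int_{I_i}E(t-s,x-y)\,ds$. If $t\ge4\lambda$, this is $\lesssim t^{-1/2}\int_{I_i}(t-s-|x-y|)_+^{-1/2}ds$. The last integral is always $\lesssim\lambda^{1/2}$, and it is $\lesssim\lambda\sigma^{-1/2}$ when $\sigma\ge8\lambda$. Since $R\le 2t$, this gives the claim.

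If $t<4\lambda$, the same quantity is $\lesssim\log_+(2t/|x-y|)\lesssim(t/|x-y|)^{1/N}$. Its average over $|y|\le2\rho$ is $\lesssim(t/(r+\rho))^{1/N}\lesssim(t/R)^{1/N}$, as required.

(b) Take $\tilde G\in C_c^\infty(0,\infty)$ with $\tilde G\ge G$ and $\|\tilde G\|_1\le2\|G\|_1$. The Lipschitz function $\Phi=\int_0^{t-r}\tilde G$ is supported in the forward cone. Since $n\ge2$, it satisfies
$$
(\Box+\partial_t)\Phi=\Big(1+\frac{n-1}r\Big)\tilde G(\sigma)\ge G(\sigma)
$$
in distributions. Convolving with $K\ge0$ gives $K*G(\sigma)\le\Phi\le2\|G\|_1$. This proves (b) for $R\le8\rho$.

Let $R>8\rho$. If $r\ge R/2$, then $|x-y|\ge r/2$. Otherwise $\sqrt t\ge R/2$, and then $t-s\ge t/2$. In both cases, on the support of $K(t-s,x-y)$,
$$|x-y|+\sqrt{t-s}\ge R/4\qquad\text{and}\qquad t-s\ge R/4 .$$
By (1), $K_1$ contributes $\lesssim R^{-n}\iint\chi G\lesssim R^{-n}\rho^n\|G\|_1$. By (2), $e^{-t/2}E$ contributes at most $\|G\|_\infty\int_{R/4}^\infty\tau e^{-\tau/2}d\tau\lesssim R^{-n}\|G\|_1$. ∎

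## 3. A recursion that implies existence

For a sequence $x$, put $(\Sigma_\alpha x)_j=\sum_{i\le j}2^{\alpha i}x_i$. For a nonnegative sequence $f$, define $\mathcal T_\varepsilon f$ as follows.

For $n=2$:
$$
\begin{gathered}
y=\varepsilon^\nu+\Sigma_1f,\qquad b=\varepsilon^p+\Sigma_{1-p/2}(y^p),\qquad m=\varepsilon+\Sigma_{2-p/2}\,b,\\
(\mathcal T_\varepsilon f)_j=\sum_{j/2\le l\le j}2^{-2(q-1)l}m_l^q .
\end{gathered}
$$

For $n=3$:
$$
\begin{gathered}
b=\varepsilon^p+\Sigma_1(f^p),\qquad m=\varepsilon+\Sigma_{(3-p)/2}\,b,\qquad H_j=\sum_{j/2\le l\le j}2^{(3-N)l},\\
(\mathcal T_\varepsilon f)_j=2^{-3(q-1)j/2}m_j^q+H_jb_j^q .
\end{gathered}
$$

If $n=3$ and $N>3$, then $H_j\approx2^{(3-N)j/2}$. Since $m_j\ge2^{(3-p)j/2}b_j$, in that case
$$
(\mathcal T_\varepsilon f)_j\approx2^{-3(q-1)j/2}m_j^q. \tag{3}
$$

Put $\phi=\mathcal T_\varepsilon0$ and $\mathcal A=\mathcal T_0$. The operator $\mathcal A$ is monotone and homogeneous of degree $N$, and
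$$
\mathcal T_\varepsilon f\approx\phi+\mathcal Af,\qquad\mathcal A(f+g)\approx\mathcal Af+\mathcal Ag. \tag{4}
$$

**Proposition 5.** There is a constant $C_0$ with the following property. If $f\ge0$ satisfies $f_j\ge C_0(\mathcal T_\varepsilon f)_j$ for all $j\le J$, then $T\ge2^J$.

We call such an $f$ a *supersolution up to $J$*.

*Proof.* Say that $f$ *dominates* a function $u$ supported in $\Omega$ if, for each $j\le J$, there are $a_{jl}\ge0$ with $\sum_la_{jl}\le f_j$ and
$$
|u(t,x)|^q\le\sum_{j/2\le l\le j}a_{jl}2^{-nl}\mathbf 1_{r\le2^{l+1}}\qquad(t\in I_j).
$$
Suppose that $f$ dominates $u$. Set $v=\varepsilon v^0+E*|u|^q$ and $\tilde u=\varepsilon u^0+K*|v|^p$. We show that $C_0\mathcal T_\varepsilon f$ dominates $\tilde u$.

This suffices. Indeed, the Picard iterates starting from $u=0$ are then uniformly bounded for $t\le2^J$, and they converge by the usual Volterra estimate.

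For $(t,x)\in\Omega$ with $t\in I_j$, let $l(x)$ be the least $l\ge j/2$ with $r\le2^{l+1}$. Then $l(x)\le j$ and $2^{l(x)}\approx R$.

*Step 1: the bound for $v$.* Let $t\in I_j$ and $\sigma\in I_h$, so that $h\le j$. Lemmas 3(b) and 4(a) give
$$
\begin{aligned}
n=2:&\quad |v|\lesssim t^{-1/2}(t/R)^{1/N}W_{jh},&&W_{jh}=\varepsilon2^{-3h/2}+\sum_{h\le i\le j}2^{-i/2}y_i,\\
n=3:&\quad |v|\lesssim R^{-1}W_{jh},&&W_{jh}=\varepsilon2^{-3h/2}+\sum_{h-2\le i\le j}f_i .
\end{aligned}
$$
In both cases, Young's inequality for sequences, with the kernel $2^{(h-i)/p}$, gives
$$\sum_{h\le j}2^hW_{jh}^p\lesssim b_j .$$
For $n=3$, also put $b_j'=2^j\max_{j-1\le h\le j}W_{jh}^p$. Then $\sum_{i\le j}b_i'\lesssim b_j$.

Consequently, for $t\in I_i$,
$$
|v|^p\lesssim\sum_{i/2\le l\le i}G_{il}(\sigma)\mathbf 1_{r\le2^{l+1}},\qquad
\|G_{il}\|_1\lesssim\begin{cases}2^{(i-l)/q}2^{-pi/2}b_i,&n=2,\\ 2^{-pl}(b_i'+\mathbf 1_{l=i}\,b_i),&n=3,\end{cases}
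$$
with $G_{il}$ as in Lemma 4(b). For $n=3$ we have put the region $r\ge t/2$ into the term $l=i$, and used $h\ge i-1$ in the region $r<t/2$.

*Step 2: the bound for $\tilde u$.* Fix $j$ and put
$$
\mu_l=2^{nl}\sum_{l\le i\le\min\{2l,j\}}\|G_{il}\|_1,\qquad\mu_*=\varepsilon+\sum_{l\le j/2}\mu_l .
$$
By Lemmas 3(a) and 4(b), for $t\in I_j$,
$$|\tilde u|\lesssim\mu_*R^{-n}+\sum_{j/2<l\le j}\mu_l(2^l+R)^{-n}.$$
Let $q'=q/(q-1)$. On the set $\{l(x)=h\}$ we obtain, for some $c>0$,
$$
2^{nh/q}|\tilde u|\lesssim2^{-nh/q'}\mu_*+\sum_{j/2<l\le j}2^{-c|h-l|}\,2^{-nl/q'}\mu_l .
$$
Take $q$-th powers and sum over $j/2\le h\le j$. By Young's inequality, $\tilde u$ is dominated by a constant times
$$
2^{-n(q-1)j/2}\mu_*^q+\sum_{j/2<l\le j}2^{-n(q-1)l}\mu_l^q. \tag{5}
$$

For $n=3$ we have $\mu_l\lesssim2^{(3-p)l}b_{\min\{2l,j\}}$. Hence $\mu_*\lesssim m_j$, and (5) is $\lesssim(\mathcal T_\varepsilon f)_j$.

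For $n=2$ we have $\mu_l\lesssim\sum_{l\le i\le j}2^{-(2-1/q)(i-l)}2^{(2-p/2)i}b_i$. Therefore
$$
2^{-2l/q'}\mu_l\lesssim\sum_{l\le i\le j}2^{-(i-l)/q}\,2^{-2i/q'}m_i,\qquad
2^{-j/q'}\mu_*\lesssim\sum_{j/2\le i\le j}2^{-(i-j/2)/q}\,2^{-2i/q'}m_i .
$$
In the second bound, $\varepsilon$ and all the terms with $i\le j/2$ are absorbed by $m_{\lceil j/2\rceil}$. By the Young and Hölder inequalities, (5) is again $\lesssim(\mathcal T_\varepsilon f)_j$. ∎

## 4. The reverse inequalities

Call $j$ *admissible* if $2^{j+2}<T$. Put
$$
\rho_j=\begin{cases}\infty,&n=2\text{ or }N<3,\\ 2^{2j/3},&n=3,\ N=3,\\ 10\cdot2^{j/2},&n=3,\ N>3.\end{cases}
$$
Fix a large $j_1$. Let $F_j=0$ for $j<j_1$, and for admissible $j\ge j_1$ let
$$
F_j=2^{-j}\int_{I_j}\int_{r\le\rho_j}|u|^q\,dx\,dt .
$$
For $n=3$, put $\phi_j^*=\varepsilon^q2^{-3(q-1)j/2}+\varepsilon^NH_j$.

**Proposition 6.** Assume (H), and let $j$ be large and admissible.

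(a) If $n=2$, or if $n=3$ and $N>3$, then $F_j\gtrsim(\mathcal T_\varepsilon F)_{j-6}$.

(b) If $n=3$, then $F_j\gtrsim\phi_j^*$.

*Proof.* Let $U=K*|v|^p\ge0$ and $V=E*|u|^q\ge0$. Since $u\ge\varepsilon u^0$, Lemma 3(a) gives, for large $t$,
$$
\int_{r\le\sqrt t}|u|^q\,dx\gtrsim\varepsilon^qt^{-n(q-1)/2}\gtrsim\|\varepsilon u^0(t)\|_q^q .
$$
As $U\le|u|+\varepsilon|u^0|$, it follows that for $t\in I_j$,
$$
\int_{r\le\rho_j}|u|^q\,dx\gtrsim\varepsilon^q2^{-n(q-1)j/2}+\int_{r\le\rho_j}U^q\,dx. \tag{6}
$$

By (2) and Chebyshev's inequality, $K(\tau)$ has mass at least $1/4$ in $\{r\le4\sqrt t\}$ whenever $1\le\tau\le t$. Hence, for $t\in I_j$ and $l\ge j/2$,
$$
\int_{r\le7\cdot2^l}U(t)\,dx\ge\tfrac14S_{jl},\qquad S_{jl}:=\int_0^{2^{j-1}}\!\!\int_{r\le2^l}|v|^p\,dx\,dt .
$$
Apply Hardy's inequality $\sum_l2^{-n(q-1)l}\big(\int_{r\le7\cdot2^l}|g|\big)^q\lesssim\|g\|_q^q$ to $g=U(t)\mathbf 1_{r\le\rho_j}$. Together with (6), this gives
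$$
F_j\gtrsim\sum_{j/2\le l\le j,\ \ 7\cdot2^l\le\rho_j}2^{-n(q-1)l}(\varepsilon+S_{jl})^q. \tag{7}
$$
Below, $y,b,m$ are the sequences of Section 3 built from $F$.

*The case $n=2$.* By Lemma 3(b) and (c), for large $t$,
$$
\|v^0(t)\|_p^p\approx\|(v^0(t))_+\|_p^p\approx t^{1-p/2}\Big(1+M_v^p\int_1^t\sigma^{-p/2}d\sigma\Big).
$$
Since $v\ge\varepsilon v^0$, the argument for (6) gives $\|v(t)\|_p^p\gtrsim\|\varepsilon v^0(t)\|_p^p+\|V(t)\|_p^p$.

If $|x'|<s\le\sigma/2$, then $0<(t-s)^2-|x-x'|^2\le2t\sigma$. Thus
$$V(t,x)\gtrsim(t\sigma)^{-1/2}\int_0^{\sigma/2}\|u(s)\|_q^q\,ds .$$
For $t\in I_i$ and $h\le i-4$, the annulus $\{\sigma\in I_{h+2}\}$ has area $\approx2^{i+h}$. On it, $V\gtrsim2^{-(i+h)/2}(\Sigma_1F)_h$. Summing over $h$ gives, for large $i$,
$$
\|v(t)\|_p^p\gtrsim2^{(1-p/2)i}\,b_{i-4}\qquad(t\in I_i).
$$
When $M_v=0$, the term $\varepsilon^\nu=\varepsilon^q$ of $y$ is accounted for as follows. By (6), $(\Sigma_1F)_h\gtrsim\varepsilon^q$ for $h\ge j_1$, while the terms with $h<j_1$ contribute $O(\varepsilon^p)$ to $b$.

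Now integrate over the intervals $I_i$ with $i$ large and $i\le l-2$. The finitely many omitted terms are absorbed because $b$ is nondecreasing. We get $\varepsilon+S_{jl}\gtrsim m_{l-6}$, and (7) yields (a).

*The case $n=3$.* Lemma 3(c) and $v\ge\varepsilon v^0$ give $S_{jl}\gtrsim\varepsilon^p2^{(3-p)l}$. By the choice of $\rho_j$, the sum of $2^{(3-N)l}$ over the range in (7) is $\approx H_j$. This proves (b).

Let $N>3$ and $i\ge j_1$. Then $\rho_i\le2^{i-1}$, and $v=V$ for $\sigma\ge2^{i-1}$. Kirchhoff's formula gives, whenever $r+2^{i+2}<T$,
$$
\int_{2^{i-1}}^{2^{i+2}}v(r+\sigma,x)\,d\sigma\ge\frac{2^iF_i}{4\pi(r+\rho_i)} .
$$
Let $l$ be large with $l\le j/2-2$, and let $r\in I_l$. For $i\le2l$ we have $\rho_i\lesssim r$. Apply Hölder's inequality and sum over these $i$; the $\sigma$-intervals have bounded overlap. Adding the contribution from Lemma 3(c), we find
$$
\int_0^{2^{j-1}}\!\!\int_{r\in I_l}|v|^p\,dx\,dt\gtrsim2^{(3-p)l}b_{2l}.
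$$
Summing over $l$ and using that $b$ is nondecreasing gives $\varepsilon+S_{j,\lceil j/2\rceil}\gtrsim m_{j-6}$. Now (7) and (3) give (a). ∎

Put $Q_j=2^{(q+2)j}$ if $n=2$, and $Q_j=2^{qj}H_j$ if $n=3$.

**Proposition 7.** For large admissible $j$, we have $Q_jF_j^{N-1}\lesssim1$.

*Proof.* Let $\lambda=2^j$. Take $\eta=\eta_0(t/\lambda)\eta_1(x)$, where the factors are smooth cutoffs with values in $[0,1]$, and $\eta_0$ is supported in $(1/2,4)$ and equals $1$ on $[1,2]$. Put $\zeta=\eta^M$ with an integer $M\ge2\max\{p',q'\}$.

Suppose first that we are not in the case $n=N=3$. Let $\rho=\min\{\rho_j,2\lambda\}$, and let $\eta_1$ be a standard cutoff equal to $1$ for $r\le\rho$ and to $0$ for $r\ge2\rho$. Then
$$|\Box\zeta|\lesssim\rho^{-2}\eta^{M-2},\qquad|(\Box-\partial_t)\zeta|\lesssim\lambda^{-1}\eta^{M-2}.$$
Let $X=(\lambda\rho^n)^{-1}\iint|u|^q\zeta$ and $Z=(\lambda\rho^n)^{-1}\iint|v|^p\zeta$. Testing both equations with $\zeta$ and using Hölder's inequality gives
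$$X\lesssim\rho^{-2}Z^{1/p},\qquad Z\lesssim\lambda^{-1}X^{1/q}.$$
Since $F_j\le\rho^nX$, we obtain $\lambda^q\rho^{2N-n(N-1)}F_j^{N-1}\lesssim1$. This is the claim.

If $n=N=3$, take $\eta_1$ to be a fixed smooth function of $\log r/\log\lambda$, equal to $1$ for $r\le\lambda^{2/3}$ and to $0$ for $r\ge\lambda^{3/4}$. With $R_\lambda=(r^2+\lambda)^{1/2}$,
$$
|\Box\zeta|\lesssim j^{-1}R_\lambda^{-2}\eta^{M-2},\qquad|(\Box-\partial_t)(R_\lambda^{p-3}\zeta)|\lesssim\lambda^{-1}R_\lambda^{p-3}\eta^{M-2}.
$$
The measure $d\mu=(\lambda j)^{-1}R_\lambda^{-3}\,dx\,dt$ has bounded mass on the support of $\zeta$. Put $X=\int|R_\lambda^pu|^q\zeta\,d\mu$ and $Z=\int|R_\lambda v|^p\zeta\,d\mu$.

Test the wave equation with $\zeta$, and the damped equation with $R_\lambda^{p-3}\zeta$. This gives $X\lesssim j^{-1}Z^{1/p}$ and $Z\lesssim\lambda^{-1}X^{1/q}$, so $X^2\lesssim j^{-3}\lambda^{-q}$. The claim follows from $F_j\le jX$ and $H_j\approx j$. ∎

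## 5. Noncritical exponents

For a triple $s=(a,k,d)$, write $e^s_j=\varepsilon^a2^{-kj}\langle j\rangle^d$ and $a(s)=a$. Put $(P_\alpha g)_j=\sum_{i\le j}2^{-\alpha(j-i)}g_i$.

### 5.1. Proof of Theorem 1, parts 1 and 3

Substituting $f_j=2^{-kj}g_j$ gives the identity
$$
(\mathcal Af)_j=\sum_{j/2\le l\le j}2^{-(Nk-q-2)l}(\mathcal Mg)_l^q,\qquad\mathcal Mg=P_{\alpha_3}P_{\alpha_2}\big((P_{\alpha_1}g)^p\big), \tag{8}
$$
where
$$\alpha_1=1-k,\qquad \alpha_2=1+\tfrac p2-pk,\qquad \alpha_3=3-pk.$$
All three are positive exactly when $k<k_c:=\min\{1,\frac12+\frac1p,\frac3p\}$.

We have $q_c(p)=(2+2k_c)/(pk_c-1)$. So $q-q_c(p)$ has the same sign as $(N-2)k_c-(q+2)$. We also use
$$
\sum_{j/2\le l\le j}2^{-zl}\langle l\rangle^d\approx2^{-\min\{z,z/2\}j}\langle j\rangle^{d+\mathbf 1_{z=0}}.
$$
Together with (8), this gives
$$
\mathcal Ae^s\approx e^{\Lambda s}\qquad\text{if }k<k_c. \tag{9}
$$

**Global existence.** Let $q>q_c(p)$. Choose $0<k<k_c$ with $(N-2)k>q+2$, and let $s=(q,k,0)$. The middle entry of $\Lambda s$ exceeds $k$, so $\mathcal Ae^s\lesssim\varepsilon^{q(N-1)}e^s$. For $f=0$ we have $m_j\lesssim\varepsilon2^{(3-pk)j}$, so $\phi\lesssim e^s$.

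By (4), a large fixed multiple of $e^s$ is a supersolution up to every $J$ once $\varepsilon$ is small. This proves part 1.

**Upper bound.** Let $q<q_c(p)$. The starting triple with middle entry $k_c$ is active. Let $T^*$ be the minimum in the theorem.

For $f=0$ and $j\le1/\varepsilon$, direct summation gives
$$
m_j\approx\varepsilon^{\nu p}2^{(3-p)j}\langle j\rangle^{\mathbf 1_{p=2}}+\varepsilon^p2^{(2-p/2)j}+\varepsilon=2^{3j}\sum_{i=1}^3(e_j^{s_i})^p .
$$
The restriction on $j$ is needed only to absorb a term $\varepsilon^4j$ when $p=4$. Hence, in this range,
$$
\phi\approx e^{\Lambda s_1}+e^{\Lambda s_2}+e^{\Lambda s_3}. \tag{10}
$$
Only indices $j=O(L)$ occur in the rest of this subsection.

Let $\mathcal S$ be the finite set consisting of $\Lambda s_1,\Lambda s_2,\Lambda s_3$ and, for each active $s_i$, the further iterates up to $\hat s_i$. By Proposition 6(a) and (8), for large admissible $j$,
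$$
F_j\gtrsim\phi_{j-6}+\sum_{j/2-3\le l\le j-6}2^{(q+2)l}F_l^N .
$$
Starting from (10), induction along each orbit gives $F_j\gtrsim e_j^s$ for all $s\in\mathcal S$ and all large admissible $j$.

Proposition 7 now gives $2^{\kappa j}e_j^{\hat s_i}\lesssim1$ for such $j$. This fails when $2^j\approx CT_i$ with $C$ large. Thus $T\lesssim T^*$.

**Lower bound.** Let $J=\lfloor\log_2(\delta T^*)\rfloor$, where $0<\delta<1$. We claim that for $s\in\mathcal S$ and $j\le J$,
$$
\mathcal Ae^s\le C\sum_{s'\in\mathcal S,\ a(s')>a(s)}e^{s'}+\eta\sum_{s'\in\mathcal S}e^{s'}, \tag{11}
$$
where $C$ is fixed and $\eta$ is as small as we wish when $\delta$ and $\varepsilon$ are small. Write $s=(a,k,d)$. There are three cases.

*Case 1: $s=\hat s_i$.* By (9), $\mathcal Ae^s\approx(2^{\kappa j}e^s)^{N-1}e^s$. Also $2^{\kappa j}e_j^s\lesssim\delta^{\kappa-k}$ for $j\le J$.

*Case 2: $0<k<k_c$.* For an inactive $s_i$, the middle entry of $\Lambda s_i$ is at least $k_c$. So $s$ lies on an active orbit, $\Lambda s\in\mathcal S$, and (9) gives (11).

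*Case 3: $k\ge k_c$.* Let $s_c$ be $s_1$, $s_2$ or $s_3$ according as $p<2$, $2\le p\le4$ or $p>4$. Its middle entry is $k_c$. Using (8) with the exponent $k_c$, for which all $\alpha_i\ge0$, we get
$$
\mathcal Ae^s\lesssim\varepsilon^{N(a-a(s_c))}\langle j\rangle^Ce^{\Lambda s_c}. \tag{12}
$$
We have $a\ge q\ge a(s_c)$, so this proves (11) unless $a=a(s_c)$. Equality requires $M_v=0$, $p<2$, $s=(q,q-1,0)$ and $q\ge2$.

In this exceptional situation, if $q>2$, then $\Sigma_1e^s\lesssim\varepsilon^\nu$, so $\mathcal Ae^s\lesssim e^{\Lambda s_1}$, and $a(\Lambda s_1)>a$. If $q=2$, then $\hat s_2=\Lambda s_2=(N,p-2,0)$ and $e^{\Lambda s_1}=(e^{\hat s_2})^2$. Since $e_j^{\hat s_2}\lesssim T_2^{-\kappa}$ for $j\le J$, the right side of (12) is $o(1)\,e^{\hat s_2}$. This proves (11).

Now take $f=\sum_{s\in\mathcal S}B_se^s$ with constants $B_s>0$. By (4), (10) and (11),
$$
C_0\mathcal T_\varepsilon f\le C_1\sum_{s'\in\mathcal S}\Big(1+\sum_{a(s)<a(s')}B_s^N+\eta\sum_sB_s^N\Big)e^{s'} .
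$$
Define $B_{s'}=C_1\big(2+\sum_{a(s)<a(s')}B_s^N\big)$ in order of increasing $a(s')$. Then make $\eta\sum_sB_s^N\le1$. The sequence $f$ is a supersolution up to $J$, so $T\gtrsim T^*$. ∎

### 5.2. Proof of Theorem 2, parts 1 and 2

Let $\iota=\mathbf 1_{N=3}$. Since $H_j\approx2^{\max\{3-N,(3-N)/2\}j}\langle j\rangle^\iota$, we have
$$
Q_j(\phi_j^*)^{N-1}\approx(\varepsilon2^{\gamma_1j})^{N(N-1)}\langle j\rangle^{3\iota}+(\varepsilon2^{\gamma_2j})^{q(N-1)}\langle j\rangle^\iota. \tag{13}
$$
For $N=3$, note that $\gamma_1=\frac1{2p}$ and $\gamma_2=\frac{p-2}2$.

Let $T^*$ be the lifespan asserted in the theorem. The right side of (13) is large when $2^j\approx CT^*$ with $C$ large. Propositions 6(b) and 7 therefore give $T\lesssim T^*$.

For $2^j\le\delta T^*$, the right side of (13) is uniformly small when $\delta$ and $\varepsilon$ are small, and $j=O(L)$. Apply the bound
$$\sum_{i\le j}2^{\alpha i}\langle i\rangle^d\lesssim2^{\alpha j}\langle j\rangle^d+\langle j\rangle^{d+1}\qquad(\alpha\in\mathbb R,\ d\ge0)$$
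to the sums defining $b$ and $m$, and use $2^{(3-N)j/2}\lesssim H_j$. In this range of $j$ we obtain $\phi\lesssim\phi^*$ and
$$
(\mathcal A\phi^*)_j\lesssim Q_j(\phi_j^*)^N+\varepsilon^{qN}\langle j\rangle^C\big(2^{-3(q-1)j/2}+H_j\big).
$$
Both terms are arbitrarily small multiples of $\phi_j^*$. So a large fixed multiple of $\phi^*$ is a supersolution in this range, and $T\gtrsim T^*$. ∎

## 6. Critical exponents

For $n=2$, we use (8) with $k=k_c$. On the critical curve, $Nk_c-q-2=2k_c$, and in particular $N>2$.

For $n=3$, the condition $\Gamma=0$ forces $N>3$, so (3) applies. In this case we define $\mathcal M$ as in (8), with $P_{\alpha_1}$ replaced by the identity and
$$
k_c=\min\Big\{\frac1p,\frac{5-p}{2p}\Big\},\qquad\alpha_2=1-pk_c,\qquad\alpha_3=\frac{5-p}2-pk_c .
$$
The condition $\Gamma=0$ then reads $k_c+q\alpha_3=\frac32(q-1)$.

In both dimensions, $f_j=2^{-k_cj}g_j$ satisfies $2^{k_cj}(\mathcal Af)_j\approx(\mathcal Bg)_j$, where
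$$
(\mathcal Bg)_j=\sum_{j/2\le l\le j}2^{-k_c(2l-j)}(\mathcal Mg)_l^q\quad(n=2),\qquad\mathcal Bg=(\mathcal Mg)^q\quad(n=3).
$$
The $\alpha_i$ are nonnegative, and one or two of them vanish. Define $w$ and $\psi$ by the following table. In case B we have $q=4$ and $N=8$.

| case | vanishing $\alpha_i$ | $w$ | $\psi(j)$ |
|---|---|---|---|
| A | $\alpha_1$ | $N$ | $\varepsilon^{\nu N}$ |
| B | $\alpha_1,\alpha_2$ | $N+q$ | $\varepsilon^N+\varepsilon^{\nu N}\langle j\rangle^q$ |
| C | $\alpha_2$ | $q$ | $\varepsilon^N$ |
| D | $\alpha_2,\alpha_3$ | $2q$ | $\varepsilon^q+\varepsilon^N\langle j\rangle^q$ |
| E | $\alpha_3$ | $q$ | $\varepsilon^q$ |

Computing $m$ for $f=0$ by geometric summation gives, for some $\delta>0$ and all $j$,
$$
\psi(j)\lesssim2^{k_cj}\phi_j\lesssim\psi(j)+g_j^0,\qquad g_j^0:=\varepsilon^q2^{-\delta j}. \tag{14}
$$
Put $\tau_0=\varepsilon^{-\beta}$. Substituting the values of $\beta$ gives, in each case,
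$$
\tau_0^w\,\psi(\tau_0)^{N-1}\approx1. \tag{15}
$$
In case D this uses $N=7$ for $n=2$, and $N=11/3$ for $n=3$.

We also have
$$
(\mathcal Bg^0)_j\lesssim2^{k_cj}\phi_j. \tag{16}
$$
Indeed, take $f_j=2^{-k_cj}g_j^0$ in the definition of $\mathcal A$, and consider the first of the sums $y,b,m$ whose $\alpha_i$ vanishes. That sum converges, and is $O(\varepsilon^q)$, $O(\varepsilon^N)$ or $O(\varepsilon^N)$ respectively. It is therefore bounded by a multiple of the corresponding constant term $\varepsilon^\nu$, $\varepsilon^p$ or $\varepsilon$ in $\mathcal T_\varepsilon 0$.

### 6.1. Lower bounds

Let $\tau=c_1\tau_0\ge1$, with $c_1<1$ to be chosen. We first find a sequence $\omega$ and an index $J$ such that
$$
\mathcal B\omega\lesssim\tau^w\omega\qquad\text{and}\qquad\psi(j)\lesssim\psi(\tau)\,\omega_j\qquad\text{for }j\le J. \tag{17}
$$
For $n=3$, take $\omega=1$ and $J=\lfloor\tau\rfloor$.

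For $n=2$, let $\gamma=\log_2N>1$, so that $\theta=\gamma/(\gamma-1)$. Take
$$\omega_j=\exp\big((j/\tau)^\gamma\big),\qquad J=\lfloor c_2\tau^\theta\rfloor .$$
The second bound in (17) is clear. For $i\le j$ we have $\omega_i\le\omega_j\exp(-((j-i)/\tau)^\gamma)$. Hence $P_0\omega\lesssim\tau\omega$, and $P_\alpha\omega\lesssim\omega$ for $\alpha>0$. This gives $(\mathcal M\omega)^q\lesssim\tau^w\omega^N$.

For $j/2\le l\le j\le J$, the mean value theorem gives
$$
\omega_l^N=\omega_{2l}\le\omega_j\exp\big(\gamma(2J)^{\gamma-1}\tau^{-\gamma}(2l-j)\big)\le\omega_j\,2^{k_c(2l-j)/2},
$$
provided $c_2$ is small. Summing over $l$ proves (17).

Now put $g=Bg^0+\eta\tau^{-w/(N-1)}\omega$ and $f_j=2^{-k_cj}g_j$.

In cases B, C, D and E, the convergent sum in the proof of (16) may be $y$, $b$ or $m$, and in case A it is $y$. Inserting its bound into the remaining sums gives the more precise estimate $\mathcal Bg^0\lesssim\varepsilon^{qN}$ in cases A, C, E, and $\mathcal Bg^0\lesssim\varepsilon^{qN}\langle j\rangle^q$ in cases B, D. Thus $\mathcal Bg^0\lesssim\psi$ in every case. By (4), (14), (15) and (17), for $j\le J$,
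$$
C_02^{k_cj}(\mathcal T_\varepsilon f)_j\le C_1g_j^0+C_1\Big((1+B^N)\,c_1^{w/(N-1)}+\eta^N\Big)\tau^{-w/(N-1)}\omega_j .
$$
Choose $B=C_1$, then $\eta$ small, and then $c_1$ small. The sequence $f$ is a supersolution up to $J$. Hence $\log T\gtrsim\tau_0^\theta$ for $n=2$, and $\log T\gtrsim\tau_0$ for $n=3$.

### 6.2. Upper bounds

Let $g_j=2^{k_cj}F_j$. By Propositions 6(a) and 7 and by (14), for large admissible $j$,
$$
g_j\ge c\,\psi(j),\qquad g_j\ge c\,(\mathcal Bg)_{j-6},\qquad g_j\le2^{Cj}. \tag{18}
$$
Let $\tau=\lceil C_2\tau_0\rceil$ and $A_0=c\,\psi(\tau)$. By (15), $\tau^{w/(N-1)}A_0$ is as large as we wish when $C_2$ is large.

Below, bounds on an interval refer to its integer points. Suppose that $g\ge A$ on $[x,x']$, and let $\tau'>0$. Then $P_\alpha g\ge A$ on $[x,x']$, and $P_0g\ge\tau'A$ on $[x+\tau',x']$. At most two of the $\alpha_i$ vanish, so
$$
(\mathcal Mg)^q\ge(\tau')^wA^N\qquad\text{on }[x+2\tau',x']. \tag{19}
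$$

**The case $n=2$.** Put $X_i=6\tau2^i$. We have $(\mathcal Bg)_j\gtrsim(\mathcal Mg)^q_{\lceil j/2\rceil}$. Also, since $\tau\ge6$,
$$
j\in[X_{i+1}-5\tau,X_{i+1}]\quad\Longrightarrow\quad\lceil(j-6)/2\rceil\in[X_i-3\tau,X_i].
$$
By (18), (19) and induction, as long as $X_i$ is admissible,
$$
g\ge A_i\ \text{ on }[X_i-5\tau,X_i],\qquad\text{where }A_{i+1}=c'\tau^wA_i^N .
$$
The numbers $D_i=(c'\tau^w)^{1/(N-1)}A_i$ satisfy $D_{i+1}=D_i^N$. We fix $C_2$ so that $D_0\ge2$.

The last bound in (18) then gives $N^i\le C_3\tau2^i$ whenever $X_i$ is admissible. The first $i$ that violates this inequality has $2^i\approx\tau^{1/(\gamma-1)}$. For this $i$, the index $X_i$ is not admissible, so
$$\log_2T\le X_i+2\lesssim\tau^\theta\approx\varepsilon^{-\beta\theta}.$$

**The case $n=3$.** Suppose that $12\tau$ is admissible. Put $x_0=\tau$ and $x_{i+1}=x_i+2^{1-i}\tau+6$, so that $x_i\le11\tau$ for $i\le\tau$. By (18) and by (19) with $\tau'=2^{-i}\tau$,
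$$
g\ge A_i\ \text{ on }[x_i,12\tau],\qquad\text{where }A_{i+1}=c\,(2^{-i}\tau)^wA_i^N .
$$
The numbers $D_i=\tau^{w/(N-1)}A_i$ satisfy $D_{i+1}=c\,2^{-iw}D_i^N$. Hence $\log D_i\ge N^i(\log D_0-C)\ge N^i$ when $C_2$ is large.

At $i=\tau$, the last bound in (18) gives $N^\tau\lesssim\tau$, which is false for small $\varepsilon$. Therefore $\log_2T\le12\tau+2\lesssim\varepsilon^{-\beta}$.

This completes the proofs of Theorems 1 and 2. ∎
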